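# A short proof of the Christmann–Zhou robustness theorems for regularized pairwise learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christmann and Zhou proved three main theorems on kernel-based regularized pairwise learning: a representer theorem, the existence of a bounded Gâteaux derivative, and the qualitative robustness of the estimator and its bootstrap. We derive all three from one identity, the difference of two first-order conditions. The proof uses no implicit function theorem, no Hampel–Cuevas theorem, no Glivenko–Cantelli theorem and no coupling. It also gives Fréchet differentiability in total variation and removes the compactness assumption from the bootstrap theorem.

## 1. Setting and theorem

Let $\mathcal X$ be a complete separable metric space, let $\mathcal Y\subset\mathbb R$ be closed, and put $\mathcal Z=\mathcal X\times\mathcal Y$. Let $k$ be a bounded continuous kernel on $\mathcal X$ with reproducing kernel Hilbert space $H$. Write $\Phi(x)=k(\cdot,x)$ and $\kappa=\sup_x\|\Phi(x)\|$. Fix $\lambda>0$.

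For a separable metric space $E$, let $\mathcal P(E)$ be the set of its Borel probability measures. We write $P^n$ for the $n$-fold product of $P$. For a finite signed measure $\mu$, the norm $\|\mu\|$ is the total mass of $|\mu|$.

A *pairwise loss* is a measurable function $L:\mathcal Z^2\times\mathbb R^2\to[0,\infty)$. We write its arguments as $u=((x_1,y_1),(x_2,y_2))$ and $t=(t_1,t_2)$, and put $\partial_i=\partial/\partial t_i$. The hypotheses are as follows.

* **(A)** Each $L(u,\cdot)$ is $C^2$, and there are constants with $|\partial_iL|\le c_1$ and $|\partial_i\partial_jL|\le c_2$ everywhere.
* **(B)** Each $L(u,\cdot)$ is convex.
* **(C)** The derivatives $\partial_1L$ and $\partial_2L$ are continuous in $(u,t)$.

These are contained in Assumptions 4.1 and 4.2 of [CZ]; see Remark 2 concerning (C). For $P\in\mathcal P(\mathcal Z)$ and $f\in H$, define the shifted loss and the regularized risk by

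$$
\ell_f(u)=L(u,f(x_1),f(x_2))-L(u,0,0),\qquad J_P(f)=\lambda\|f\|^2+\int\ell_f\,dP^2 .
$$

Since $f(x)=\langle f,\Phi(x)\rangle$, the chain rule shows that under (A) the map $f\mapsto\ell_f(u)$ is twice Fréchet differentiable. Its gradient and Hessian are

$$
\psi_f(u)=\sum_{i=1}^2(\partial_iL)\,\Phi(x_i),\qquad
\psi'_f(u)h=\sum_{i,j=1}^2(\partial_i\partial_jL)\,h(x_j)\,\Phi(x_i),
$$

where the derivatives of $L$ are evaluated at $(u,f(x_1),f(x_2))$.

When $J_P$ has a unique minimizer, we call it $f_P$. A sample $\mathbf z=(z_1,\dots,z_n)\in\mathcal Z^n$ has empirical measure $D_{\mathbf z}=\frac1n\sum_i\delta_{z_i}$. The *estimator* and its *bootstrap distribution* are

$$
S_n(\mathbf z)=f_{D_{\mathbf z}}\in H,\qquad B_n(\mathbf z)=D_{\mathbf z}^n\circ S_n^{-1}\in\mathcal P(H).
$$

Every space $\mathcal P(E)$ carries the bounded Lipschitz metric

$$
\beta(\nu,\nu')=\sup\Big\{\Big|\int g\,d(\nu-\nu')\Big| : \|g\|_\infty+\operatorname{Lip}(g)\le1\Big\}.
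$$

A sequence of measurable maps $U_n:\mathcal Z^n\to E$ is *qualitatively robust* if, for every $P\in\mathcal P(\mathcal Z)$,

$$
\sup_{n\ge1}\ \beta\big(Q^n\circ U_n^{-1},\,P^n\circ U_n^{-1}\big)\to0\qquad\text{as }\beta(Q,P)\to0 .
$$

For $U_n=S_n$ this is the definition in [CZ]. For $U_n=B_n$ it implies the definition of [CR, CSV], which concerns only large $n$. Remark 1 covers the version with the Prohorov metric.

**Theorem.** *Assume* (A).

**(i) Representer theorem.** *Every minimizer $f$ of $J_P$ satisfies*

$$
f=-\frac1{2\lambda}\int\psi_f\,dP^2. \tag{1}
$$

*If* (B) *holds, then $J_P$ has a unique minimizer $f_P$, and for all $P,Q\in\mathcal P(\mathcal Z)$,*

$$
\|f_Q-f_P\|\le\frac1{2\lambda}\Big\|\int\psi_{f_P}\,d(Q^2-P^2)\Big\|. \tag{2}
$$

**(ii) Bounded derivative.** *Assume* (B) *and fix $P$. For $h\in H$ and finite signed measures $\mu$ on $\mathcal Z$, put*

$$
Mh=2\lambda h+\int\psi'_{f_P}h\,dP^2,\qquad T\mu=\int\psi_{f_P}\,d(P\otimes\mu+\mu\otimes P).
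$$

*Then $M$ is invertible, $M^{-1}T$ is a bounded linear operator, and for $Q\in\mathcal P(\mathcal Z)$,*

$$
f_Q-f_P=-M^{-1}T(Q-P)+o(\|Q-P\|)\qquad\text{as }\|Q-P\|\to0. \tag{3}
$$

*In particular, for every $Q\in\mathcal P(\mathcal Z)$ the Gâteaux derivative*

$$
\lim_{\varepsilon\downarrow0}\frac{f_{(1-\varepsilon)P+\varepsilon Q}-f_P}{\varepsilon}
=-M^{-1}\int\psi_{f_P}\,d(P\otimes Q+Q\otimes P-2P^2) \tag{4}
$$

*exists and has norm at most $4c_1\kappa/\lambda$. Taking $Q=\delta_z$ gives the influence function, with the same bound.*

**(iii) Qualitative robustness.** *Assume* (B) *and* (C). *Then $(S_n)$ and $(B_n)$ are both qualitatively robust. Moreover, each $S_n$ is continuous, and $P\mapsto f_P$ is continuous from the weak topology to the norm topology.*

## 2. Previous work and what is new

Christmann and Zhou name three main results: Theorems 4.3, 5.3 and 5.5 of [CZ]. These are contained in (i), (ii) and (iii), respectively. The operator $M$ is their $M(\mathrm P)$, and the integral in (4) is their $T(\mathrm Q;\mathrm P)$.

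Their proofs extend work on support vector machines by Christmann and Steinwart [CS], Hable and Christmann [HC], and Christmann, Salibián-Barrera and Van Aelst [CSV]. Gensler and Christmann [GC] later adapted these techniques to prediction functions of two arguments. I know of no subsequent simplification.

The contribution of this note is a shorter and more elementary proof.

| Step | Tools in [CZ] | Tools here |
|---|---|---|
| Existence | Convex minimization in reflexive spaces | The parallelogram law |
| Derivative | Extension to signed mixtures, continuity of two partial Fréchet derivatives, and the implicit function theorem in Banach spaces | Identity (6) and dominated convergence |
| Robustness of $S_n$ | A weak convergence theorem for Bochner integrals and the Hampel–Cuevas theorem [H, C] | A second-moment bound and a short lemma, both proved below |
| Robustness of $B_n$ | The theorem of [CSV], which rests on a uniform Glivenko–Cantelli theorem, a Strassen-type theorem and compactness of $\mathcal P(\mathcal Z)$ | The same bound and the same lemma |

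The proof also gives stronger conclusions.

1. **The bootstrap theorem needs no compactness.** The papers [CZ, GC, CSV] assume that $\mathcal Z$ is compact. Strohriegl [S], who also allows non-identically distributed data, assumes total boundedness. She points out that this comes from requiring empirical *measures* to converge uniformly in the underlying law. We need only the *estimators* to converge uniformly, and they do so without any such assumption.
2. **The derivative is a Fréchet derivative in total variation.** We also avoid a uniform continuity condition that the proof in [CZ] uses but that does not follow from its hypotheses (Remark 3).
3. **The constant in (2) is $1/(2\lambda)$ rather than $1/\lambda$.** The assumption $L((z,z),s,s)=0$ of [CZ] is not needed.

The individual devices are classical. Results like (1) and (2) are standard for ordinary losses [SC, Ch. 5], and our derivation of (1) is the same first-order condition as in [CZ]. Linearizing an estimating equation after an a priori bound is standard in M-estimation [V, Ch. 5]. Treating small and large $n$ separately goes back to Hampel [H], and the role of uniform consistency in robustness is well recognized [Z, ZXS].

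Besides basic calculus and integration in Hilbert space, we use two textbook facts about a separable metric space $E$.

* **(W1)** The metric $\beta$ and the Prohorov metric both metrize weak convergence on $\mathcal P(E)$, and $\mathcal P(E)$ is separable [D, Thm. 11.3.3; B, Thm. 6.8].
* **(W2)** If $Q_m\to P$ weakly, then $Q_m^n\to P^n$ weakly for each fixed $n$ [B, Thm. 2.8].

## 3. Proof of the theorem

The map $\Phi$ is continuous, because $\|\Phi(x)-\Phi(x')\|^2=k(x,x)-2k(x,x')+k(x',x')$. Hence $H$ is separable and consists of continuous functions. The derivatives of $L$ are measurable, being limits of difference quotients.

Put $b=2c_1\kappa$ and $a=4c_2\kappa^2$. By (A),

$$
\|\psi_f(u)\|\le b,\qquad\|\psi'_f(u)\|\le a\qquad\text{for all }f,u. \tag{5}
$$

Thus $\ell_f(u)$ is $b$-Lipschitz in $f$, and $\psi_f(u)$ is $a$-Lipschitz in $f$. All $H$-valued integrands below are bounded and measurable, so their Bochner integrals exist.

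### Proof of (i)

Let $f,g\in H$. The difference quotients of $s\mapsto\ell_{f+sg}(u)$ are bounded by $b\|g\|$, so dominated convergence gives

$$
\frac{d}{ds}J_P(f+sg)\Big|_{s=0}=\Big\langle 2\lambda f+\int\psi_f\,dP^2,\ g\Big\rangle .
$$

At a minimizer this vanishes for every $g$, which proves (1).

Now assume (B). The function $J_P$ is continuous, and it is bounded below since $J_P(f)\ge\lambda\|f\|^2-b\|f\|$. Convexity and the parallelogram law give

$$
\tfrac\lambda2\|f-g\|^2\le J_P(f)+J_P(g)-2J_P\big(\tfrac{f+g}2\big)\le J_P(f)+J_P(g)-2\inf J_P .
$$

So a minimizing sequence is Cauchy, and its limit is the unique minimizer.

Put $h=f_Q-f_P$. Subtracting (1) for $P$ from (1) for $Q$ gives the identity on which the rest of the proof is based:

$$
\boxed{\;2\lambda h+\int(\psi_{f_Q}-\psi_{f_P})\,dP^2=-\int\psi_{f_Q}\,d(Q^2-P^2).\;} \tag{6}
$$

The gradient of a convex function is monotone, so $\langle\psi_{f_Q}(u)-\psi_{f_P}(u),h\rangle\ge0$ for every $u$. Taking the inner product of (6) with $h$ therefore yields

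$$
2\lambda\|h\|^2\le\|h\|\,\Big\|\int\psi_{f_Q}\,d(Q^2-P^2)\Big\| .
$$

Exchanging the names of $P$ and $Q$ gives (2). ∎

### Proof of (ii)

The operator $M$ is bounded by (5), and $\langle Mg,g\rangle\ge2\lambda\|g\|^2$ for all $g$ by convexity. So $M$ is injective with closed range, and only $0$ is orthogonal to its range. Hence $M$ is invertible and $\|M^{-1}\|\le1/(2\lambda)$. Also $\|T\mu\|\le2b\|\mu\|$, so $\|M^{-1}T\|\le b/\lambda$.

Let $\mu=Q-P$ and $h=f_Q-f_P$. The measure

$$
Q^2-P^2=Q\otimes\mu+\mu\otimes P=P\otimes\mu+\mu\otimes P+\mu\otimes\mu
$$

has norm at most $2\|\mu\|$. Thus (2) gives $\|h\|\le b\|\mu\|/\lambda$. We now expand both sides of (6).

The left side equals $Mh+\int r_h\,dP^2$, where for $g\in H$ we put

$$
r_g=\psi_{f_P+g}-\psi_{f_P}-\psi'_{f_P}g .
$$

For each $u$, the ratio $\|r_g(u)\|/\|g\|$ is at most $2a$ and tends to $0$ as $g\to0$. Dominated convergence, along any sequence $g\to0$, gives $\int r_g\,dP^2=o(\|g\|)$. So the left side of (6) is $Mh+o(\|\mu\|)$.

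The right side equals

$$
-T\mu-\int\psi_{f_P}\,d(\mu\otimes\mu)-\int(\psi_{f_Q}-\psi_{f_P})\,d(Q^2-P^2).
$$

The last two terms together have norm at most $b\|\mu\|^2+2a\|h\|\|\mu\|=O(\|\mu\|^2)$.

Therefore $Mh=-T\mu+o(\|\mu\|)$, and applying $M^{-1}$ proves (3). Replacing $Q$ by $P+\varepsilon(Q-P)$ gives (4). Since $\|Q-P\|\le2$, the limit in (4) has norm at most $2b/\lambda=4c_1\kappa/\lambda$. ∎

### Proof of (iii)

For a separable metric space $(E,d)$, the definition of $\beta$ gives

$$
\beta(\nu,\delta_e)\le\int d(\cdot,e)\,d\nu\qquad(\nu\in\mathcal P(E),\ e\in E). \tag{7}
$$

**Lemma.** *Let $U_n:\mathcal Z^n\to E$ be continuous maps. Suppose that some map $U:\mathcal P(\mathcal Z)\to E$ satisfies*

$$
\varepsilon_n:=\sup_Q\int d\big(U_n,U(Q)\big)\,dQ^n\to0 .
$$

*Then $(U_n)$ is qualitatively robust and $U$ is continuous.*

*Proof.* By (W1), (W2) and the continuity of $U_n$, each map $F_n(Q)=Q^n\circ U_n^{-1}$ is continuous. By (7), $\beta(F_n(Q),\delta_{U(Q)})\le\varepsilon_n$ for all $Q$.

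Thus $(F_n)$ is a uniformly convergent sequence of continuous maps, and such a sequence is equicontinuous. Explicitly, given $P$ and $\eta>0$, choose $N$ with $\varepsilon_n<\eta$ for all $n\ge N$. Choose a neighbourhood of $P$ on which $\beta(F_n(Q),F_n(P))<\eta$ for all $n\le N$. For $n>N$, the maps $F_n$ and $F_N$ are everywhere within $2\eta$ of each other, so $\beta(F_n(Q),F_n(P))<5\eta$ on that neighbourhood.

Finally, the uniform limit $Q\mapsto\delta_{U(Q)}$ is continuous, and hence so is $U$. ∎

It remains to check the hypotheses of the lemma for $S_n$ and $B_n$.

**Step 1: $S_n$ is continuous.** Fix $\mathbf z\in\mathcal Z^n$ and put $f=S_n(\mathbf z)$. By (2), for $\mathbf w\in\mathcal Z^n$,

$$
\|S_n(\mathbf w)-S_n(\mathbf z)\|\le\frac1{2\lambda n^2}\sum_{i,j=1}^n\|\psi_f(w_i,w_j)-\psi_f(z_i,z_j)\| .
$$

The function $\psi_f$ is continuous by (C), so the right side tends to $0$ as $\mathbf w\to\mathbf z$.

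**Step 2: $S_n$ is uniformly consistent.** Let $Z_1,\dots,Z_n$ be independent with law $Q$, and put

$$
\xi_{ij}=\psi_{f_Q}(Z_i,Z_j)-\int\psi_{f_Q}\,dQ^2 .
$$

Then $\|\xi_{ij}\|\le2b$. Inequality (2), applied at $Q$, gives

$$
\|S_n(Z_1,\dots,Z_n)-f_Q\|\le\frac1{2\lambda n^2}\Big\|\sum_{i,j}\xi_{ij}\Big\| .
$$

If $i,j,i',j'$ are all distinct, then $\xi_{ij}$ and $\xi_{i'j'}$ are independent and centred, so $\mathbb E\langle\xi_{ij},\xi_{i'j'}\rangle=0$. At most $\binom42n^3=6n^3$ quadruples have a repeated index, and each contributes at most $4b^2$. Hence $\mathbb E\|\sum_{i,j}\xi_{ij}\|^2\le24b^2n^3$. By the Cauchy–Schwarz inequality, with $K=\sqrt6\,b/\lambda$,

$$
\int\|S_n-f_Q\|\,dQ^n\le\frac K{\sqrt n}\qquad\text{for all }Q\text{ and }n. \tag{8}
$$

The lemma, with $E=H$ and $U(Q)=f_Q$, shows that $(S_n)$ is qualitatively robust and that $Q\mapsto f_Q$ is continuous.

**Step 3: the bootstrap.** We have

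$$
B_n(\mathbf z)=n^{-n}\sum_{i_1,\dots,i_n=1}^n\delta_{S_n(z_{i_1},\dots,z_{i_n})},
$$

so $B_n$ is continuous by Step 1. Since (8) holds for every law, it holds for $D_{\mathbf z}$, whose minimizer is $S_n(\mathbf z)$. With (7) and the triangle inequality, this gives

$$
\beta\big(B_n(\mathbf z),\delta_{f_Q}\big)\le\int\|S_n-f_Q\|\,dD_{\mathbf z}^n\le\frac K{\sqrt n}+\|S_n(\mathbf z)-f_Q\| .
$$

Integrating over $\mathbf z$ and using (8) again, we obtain

$$
\int\beta(B_n,\delta_{f_Q})\,dQ^n\le\frac{2K}{\sqrt n}\qquad\text{for all }Q\text{ and }n. \tag{9}
$$

The lemma, with $E=\mathcal P(H)$ and $U(Q)=\delta_{f_Q}$, shows that $(B_n)$ is qualitatively robust. This completes the proof of the theorem. ∎

## 4. Remarks

**Remark 1 (the Prohorov metric).** For the Prohorov metric $\pi$, Markov's inequality gives $\pi(\nu,\delta_e)\le(\int d(\cdot,e)\,d\nu)^{1/2}$. Use this in place of (7). In the proof of the lemma, $\varepsilon_n$ becomes $\sqrt{\varepsilon_n}$. By Jensen's inequality, the bound in (9) becomes $(2K/\sqrt n)^{1/2}$. Both tend to $0$, so (iii) also holds for $\pi$.

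**Remark 2 (hypothesis (C)).** Assumption 4.1 of [CZ] requires the partial derivatives of $L$ to be continuous. The proof of their Theorem 5.6 uses this continuity jointly in $(u,t)$, which is our (C).

Continuity in $t$ alone would not suffice for (iii). Let $\mathcal X$ be a point, $k=1$, $\mathcal Y=[0,1]$, and

$$
L(u,t)=\mathbf 1\{y_1\ne y_2\}\log(1+e^{-t_1}).
$$

This loss satisfies (A) and (B) and vanishes on the diagonal. Under $\delta_0$ we have $S_2=0$. Under the uniform law on $[0,1/m]$, the estimator $S_2$ almost surely equals the minimizer of $s\mapsto\lambda s^2+\frac12\log(1+e^{-s})$. This minimizer is nonzero and does not depend on $m$, so qualitative robustness fails at $\delta_0$.

**Remark 3 (an extra condition in the original proof).** The proof of Theorem 5.3 in [CZ] invokes their Theorem 7.9. That theorem assumes that the second derivatives of $L$ have, on bounded sets of $t$, a modulus of continuity that is uniform in $u$.

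This does not follow from the stated hypotheses. Take $\mathcal Y=\mathbb R$ and $L(u,t)=\rho_{y_1}(t_1-t_2)$, where

$$
\rho_y(0)=\rho_y'(0)=0,\qquad\rho_y''(s)=e^{-s^2}(1+\cos ys).
$$

All the stated hypotheses hold, but $\rho_y''(0)-\rho_y''(\pi/y)=2$ for every $y>0$. Our proof of (ii) needs only pointwise differentiability and (5), so it covers such losses.

**Remark 4 (prediction functions of two arguments).** The proof uses the form of $\ell_f(u)$ only through measurability, convexity and twice differentiability in $f$, the normalization $\ell_0=0$, the bounds (5), and the continuity of $\psi_f$ in $u$. It therefore applies unchanged to the model $\ell_f(u)=L(u,f(x_1,x_2))-L(u,0)$ of [GC], with a bounded continuous kernel on $\mathcal X^2$ and the analogues of (A)–(C). Compactness can thus be dropped from their bootstrap theorem as well.
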